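\documentclass{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qed}{\rule{1mm}{3mm}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cat}{{}^\frown}
\newcommand{\rng}{{\rm rng}}
\newcommand{\val}[1]{[\![#1]\!]}
\newenvironment{proof}{\vspace*{\parsep}\noindent {\bf Proof:}}{\qed\par\medskip}

\begin{document}

\title{BD-$\N$ Can Fail under Strong Omniscience, with an
Application to Intermediate Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lubarsky built a topological model of IZF with Dependent Choice
(DC) containing a countable pseudo-bounded set that is not bounded.
We obtain such a set in a model that also satisfies G\"odel--Dummett
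logic, and hence Weak Excluded Middle, WLPO, and LLPO. No stronger
propositional logic allows this. We also refute BD-$\N$ in a model
of DC, LLPO, and Markov's Principle, and determine exactly which
intermediate logics imply BD-$\N$, or BD, over IZF + DC. Along the
way, the Lebesgue density topology answers a question of Lubarsky:
over it, both principles are false although each of their instances
holds densely.
\\ {\bf keywords:} BD, BD-$\N$, density topology, intermediate
logics, omniscience principles, topological models
\\ {\bf AMS 2020 MSC:} 03F60, 03B55, 03C90, 03E70
\end{abstract}

\section{Introduction}

Constructive reverse mathematics measures theorems against
principles of several kinds. Some are fragments of Excluded Middle.
Others are accepted by classical, intuitionistic, and recursive
mathematicians alike, but cannot be proved in the intuitionistic set
theory IZF. Ishihara's boundedness principle is of the second kind.
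Our subject is how much Excluded Middle it takes to prove it.

An inhabited set $S \subseteq \N$ is {\bf pseudo-bounded} if every
sequence $(a_n)$ through $S$ has $a_n<n$ for all large $n$. (This is
equivalent to requiring $a_n/n \to 0$ for all such sequences
\cite{IY}.) BD says that all pseudo-bounded sets are bounded.
BD-$\N$ says so only for those that are {\bf countable}, meaning
ranges of sequences. Ishihara \cite{I} showed that, in Bishop's
mathematics, BD-$\N$ is equivalent to the pointwise continuity of
all sequentially continuous maps from separable metric spaces to
metric spaces.

The fragments of Excluded Middle we need are these. Let $A$ and $B$
range over statements $\exists n\; \alpha(n)=1$, with $\alpha$ a
binary sequence, and let $\phi$ and $\psi$ range over all formulas.
\begin{center}
\begin{tabular}{ll}
LPO & $A \vee \neg A$ \\
WLPO & $\neg A \vee \neg\neg A$ \\
LLPO & $\neg(A \wedge B) \rightarrow \neg A \vee \neg B$ \\
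MP (Markov's Principle) & $\neg\neg A \rightarrow A$ \\
WLEM (Weak Excluded Middle) & $\neg\phi \vee \neg\neg\phi$ \\
LC (G\"odel--Dummett logic) &
$(\phi\rightarrow\psi) \vee (\psi\rightarrow\phi)$
\end{tabular}
\end{center}
We have LC $\Rightarrow$ WLEM $\Rightarrow$ WLPO $\Rightarrow$ LLPO,
and LPO is the conjunction of WLPO and MP. Moreover LPO implies
BD-$\N$. Indeed, given an enumeration $G$, let $a_n$ be its first
value $\geq n$ if there is one, and $G(0)$ otherwise; any $n$ with
$a_n<n$ is a bound.

BD-$\N$ was first refuted in realizability models \cite{BISV,LS}.
The main theorem of Lubarsky \cite{Lu} gives a topological model of
IZF + DC satisfying
\begin{center}
$(*)$ \quad there is a countable pseudo-bounded set that is not
bounded.
\end{center}
This is more than $\neg$BD-$\N$, which does not assert that there is
a counter-example. Later work, by Lubarsky and Diener \cite{LD} and
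by Normann \cite{No}, examined which consequences of BD-$\N$ survive
in that model and in extensional realizability; \cite{D} surveys the
field. Fragments of Excluded Middle have been separated from one
another by Hendtlass and Lubarsky \cite{HL} and, recently, by
Kajikawa, Kaku, Kihara, and Nakata \cite{KKKN}. We know of no
earlier proof that even LLPO fails to imply BD-$\N$ over IZF + DC.

We first strengthen Lubarsky's theorem by obtaining DC and $(*)$
together with LC (Theorem \ref{linear}). We then refute BD-$\N$ in
the presence of DC, MP, and LLPO (Theorem \ref{markov}). So a
combination of principles from the table implies BD-$\N$ over
IZF + DC only if it implies LPO. For BD, even LPO and DC do not
suffice (Theorem \ref{lpo}).

Next, Lubarsky \cite[Section 5]{Lu} asked for a topological model of
IZF in which BD, or BD-$\N$, fails while each instance holds
densely. The real line with the density topology does this for both
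principles at once (Theorem \ref{density}).

Finally, we settle the matter for all intermediate propositional
logics $L$, used as axiom schemes over IZF + DC. The statement $(*)$
is consistent with $L$ exactly when $L \subseteq$ LC (Theorem
\ref{classone}), so our first theorem is optimal. And $L$ proves
BD-$\N$ exactly when it properly extends the logic of Kripke frames
of depth two (Theorem \ref{classtwo}). For example, three-valued
G\"odel logic proves BD, whereas four-valued G\"odel logic is
consistent with $\neg$BD-$\N$.

The meta-theory is ZFC, with free use of ultrafilters, and
statements about consistency and unprovability assume that ZF is
consistent. Lemmas \ref{depth} and \ref{forks} are proved
constructively, within the theories they name.

\section{Topological models}

We work with the full model over a space $T$, which satisfies IZF
\cite{G}; see also \cite[Section 2.1]{Lu}. Each sentence $\phi$, with
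terms as parameters, has an open truth value $\val{\phi}$, and
$O \Vdash \phi$ means $O \subseteq \val{\phi}$. Three standard facts
will be used. Existential statements are witnessed by terms locally.
Terms given on pairwise disjoint open sets can be amalgamated into
one term. Sequences of natural numbers over an open set $O$
correspond to sequences of locally constant functions $O \to \N$.
All these models also satisfy the Fan Theorem \cite{FH}, which can
therefore be added to each consistency result below.

Two lemmas serve for all of our spaces. The first packages the usual
amalgamation argument for DC. A {\bf disjoint refinement} of an open
cover is a family of pairwise disjoint open sets, each contained in
a member of the cover. Its union may be smaller than that of the
cover.

\begin{lemma}\label{dc}
Suppose that for each open $O$ and $x \in O$ there is a non-empty
family $\F$ of open sets $V$, with $x \in V \subseteq O$, such that
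\begin{enumerate}
\item[(a)] every cover of a member of $\F$ by open subsets has a
disjoint refinement whose union is in $\F$, and
\item[(b)] any intersection of countably many members of $\F$ has
$x$ in its interior.
\end{enumerate}
Then $T \Vdash$ DC. In particular, this holds if $T$ is Lindel\"of
and has a clopen basis.
\end{lemma}

\begin{proof}
Let $O$ force $a_0 \in X$ and
$\forall u \in X\, \exists v \in X\, \phi(u,v)$. Fix $x \in O$, the
family $\F$, and some $V_0 \in \F$. Suppose $V_n \in \F$ forces
$a_n \in X$. Then $V_n$ is covered by open subsets, each forcing
$\sigma \in X \wedge \phi(a_n,\sigma)$ for some term $\sigma$. Take a
disjoint refinement with union $V_{n+1} \in \F$, and amalgamate the
corresponding terms into $a_{n+1}$. The interior of $\bigcap_n V_n$
contains $x$ and forces $(a_n)$ to be the required sequence.

For the last assertion take $\F=\{V\}$, with $V$ clopen. An open
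cover of $V$ is refined by a countable clopen cover, which becomes a
partition when each member is reduced by its predecessors.
\end{proof}

Counter-examples will be specified as follows. Let $X_k$
($k \in \N$) be relatively clopen subsets of an open set $O$, each
with a {\bf weight} $m_k \in \N$. Let $G$ be the sequence over $O$
for which $G(k)$ is $m_k$ on $X_k$ and $0$ on $O \setminus X_k$. Let
$h(x)$ be the supremum of the values of the $G(k)$ at $x$.

\begin{definition}
A {\bf test} on an open $V \subseteq O$ is a sequence
$(C_n)_{n \geq 1}$ of relatively clopen subsets of $V$ with
$h \geq n$ on $C_n$. It is {\bf passed} at $x \in V$ if, for some
$N$, the point $x$ is interior to
$V \setminus \bigcup_{n \geq N} C_n$.
\end{definition}

If $h$ is bounded on a neighborhood of $x$, then that neighborhood
meets only finitely many $C_n$, and the test is passed at $x$.

\begin{lemma}\label{test}
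A point $x \in O$ lies in $\val{\rng(G) \mbox{ is bounded}}$ iff $h$
is bounded near $x$. If every test is passed everywhere, then
$O \Vdash$ ``$\rng(G)$ is pseudo-bounded.'' In that case
$\val{\mbox{BD-}\N}$ contains no point of $O$ near which $h$ is
unbounded.
\end{lemma}

\begin{proof}
An open subset of $O$ forces $\forall k\; G(k) \leq B$ iff
$h \leq B$ on it, which gives the first claim. Suppose
$V \subseteq O$ forces $(a_n)$ to be a sequence through $\rng(G)$.
Each $a_n$ agrees locally with some $G(k)$, so $a_n \leq h$ on $V$.
Thus the sets $C_n=\{y \in V \mid a_n(y) \geq n\}$ form a test. The
interior of $V \setminus \bigcup_{n \geq N} C_n$ forces
$\forall n \geq N\; a_n<n$, and by hypothesis these interiors cover
$V$. The third claim follows from the first two.
\end{proof}

From now on $\U$ is a non-principal ultrafilter on $\omega$, and
``for most $n$'' means for a set of $n$ belonging to $\U$. For a
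node $s$ in a tree of finite sequences, $|s|$ is its length and the
{\bf cone} $[s]$ is the set of its extensions, including $s$.

\subsection{A model for LC and $\neg$BD-$\N$}

Let $T_1$ be $\omega^{<\omega}$, where $O$ is open if for each
$s \in O$ we have $s\cat n \in O$ for most $n$. This space is a
familiar example of extremal disconnectedness (see \cite{DGS}), and
the connection between linearity and the hereditary form of that
property is also known (see \cite{BBLM}). Ultrafilters were used to
build models of fragments of Excluded Middle in \cite{HL}. What we
add is that the height of a node determines a pseudo-bounded set.

Cones are open. They are also closed: if $t \notin [s]$, then at
most one of the cones $[t\cat n]$ meets $[s]$. Let the $X_k$
enumerate the cones, give $[s]$ weight $|s|$, and let $G$ be the
resulting sequence over $T_1$. Then $h(t)=|t|$.

\begin{theorem}\label{linear}
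$T_1$ forces DC, every instance of LC, and that $\rng(G)$ is
countable, pseudo-bounded, and not bounded.
\end{theorem}

\begin{proof}
Every non-empty open set contains arbitrarily long nodes. By Lemma
\ref{test}, ``$\rng(G)$ is bounded'' has empty truth value, so $T_1$
forces its negation.

Let $(C_n)$ be a test on $V$, let $s \in V$, and put
$W=V \setminus \bigcup_{n>|s|} C_n$. Then $s \in W$, and we claim
that $W$ is open. If $t \in W$, the open set
\[ V \setminus \bigcup \{C_n \mid |s|<n \leq |t|+1\} \]
contains $t$, and therefore $t\cat j$ for most $j$. These nodes are
too short to lie in any $C_n$ with $n>|t|+1$, so they are in $W$.
Hence all tests are passed, and $\rng(G)$ is pseudo-bounded.

For DC, let $s \in O$ with $O$ open, and put
\[ O_s=\{t \in [s] \mid u \in O \mbox{ whenever }
s \subseteq u \subseteq t\}. \]
This is open, and its complement is the union of
$T_1 \setminus [s]$ with some cones. So the sets $O_s$ form a clopen
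basis. As $T_1$ is countable, Lemma \ref{dc} applies.

It remains to check LC. For a set $E$ of nodes, let $E^*$ be the
least superset of $E$ that contains $s$ whenever it contains
$s\cat n$ for most $n$. We state the next lemma for a larger tree as
well, for later use.

\begin{lemma}\label{rank}
Let $E$ and $F$ be sets of nodes of $\omega^{<\omega}$ or of
$\omega_1^{<\omega}$. If $E^* \cap F$ and $E \cap F^*$ are empty,
then so is $E^* \cap F^*$.
\end{lemma}

\begin{proof}
Generate $E^*$ from $E$ by transfinite iteration of its closure
rule, and suppose $s$ is a member of $E^* \cap F^*$ generated at the
least possible stage. By hypothesis $s \notin E$, so most $s\cat n$
were generated earlier. Also $s \notin F$, so most $s\cat n$ are in
$F^*$. Some $n$ has both properties, contrary to the choice of $s$.
\end{proof}

Because $\U$ is an ultrafilter, $E^*$ is the closure of $E$ in $T_1$.
Given sentences $\phi$ and $\psi$, let
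$E=\val{\phi} \setminus \val{\psi}$ and
$F=\val{\psi} \setminus \val{\phi}$. The closure of $E$ misses the
open set $\val{\psi}$, which contains $F$. Symmetrically, the closure
of $F$ misses $E$. By the lemma the two closures are disjoint. Their
complements are $\val{\phi\rightarrow\psi}$ and
$\val{\psi\rightarrow\phi}$, which therefore cover $T_1$.
\end{proof}

\subsection{A model for MP, LLPO, and $\neg$BD-$\N$}

Under MP, a countable set that is not bounded can be searched for
members $a_n \geq n$. So $(*)$ must now be given up, as must WLPO.
To gain MP, we supply each node with uncountably many further
successors.

Let $T_2$ be $\omega_1^{<\omega}$, where $O$ is open if for each
$s \in O$
\begin{enumerate}
\item[(i)] $s\cat n \in O$ for most $n \in \omega$, and
\item[(ii)] $[s\cat\xi] \subseteq O$ for all but countably many
$\xi<\omega_1$.
\end{enumerate}

\begin{theorem}\label{markov}
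$T_2$ forces DC, MP, LLPO, and $\neg$BD-$\N$.
\end{theorem}

\begin{proof}
Just as in $T_1$, the cones are clopen and the sets $O_s$ form a
clopen basis. Given an open cover, choose a member $O(s)$ containing
each node $s$. Let $R$ be the least set that contains the empty
sequence, and contains $s\cat\xi$ whenever $s \in R$ and
$[s\cat\xi] \not\subseteq O(s)$. By (ii), $R$ is countable. Any node
$t$ belongs to $O(s)$, where $s$ is its longest initial segment in
$R$. So $T_2$ is Lindel\"of, and DC holds.

Suppose a clopen set $V$ forces $\alpha$ to be a binary sequence.
Then $A=V \cap \val{\exists n\; \alpha(n)=1}$ is a countable union
of clopen sets. Applying (ii) to their complements gives
\begin{equation}\label{cones}
\mbox{if } s \notin A, \mbox{ then } [s\cat\xi] \cap A=\emptyset
\mbox{ for all but countably many } \xi.
\end{equation}
Hence every neighborhood of a point $s \in V \setminus A$ contains a
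cone forcing $\neg\exists n\; \alpha(n)=1$. So
$s \notin \val{\neg\neg\exists n\; \alpha(n)=1}$, and MP holds.

For such an $A$, the closure $\overline A$ is again $A^*$. Indeed,
$A^* \subseteq \overline A$ by (i). The complement of $A^*$ satisfies
(i) because $\U$ is an ultrafilter. It satisfies (ii) by
(\ref{cones}), since a cone that misses $A$ misses $\overline A$.
So $A^*$ is closed.

Now let $A,B \subseteq V$ be disjoint sets of this kind. Being open,
each misses the closure of the other, so
$\overline A \cap \overline B=\emptyset$ by Lemma \ref{rank}. Thus
$V$ is covered by $V \setminus \overline A$ and
$V \setminus \overline B$, which proves LLPO.

Finally, fix a node $s$. We refute BD-$\N$ at $s$ using the
two-level pattern of Arens' space. Apply Lemma \ref{test} to the
cones $[s\cat i\cat j]$, for $i,j \in \omega$, with weight $i$. Then
$h$ vanishes off $[s]$ and is bounded on each $[s\cat\xi]$, so it is
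bounded near every point other than $s$. By two uses of (i), it is
unbounded on every neighborhood of $s$.

Let $(C_n)$ be a test on $V \ni s$, and put
$W=V \setminus \bigcup_{n \geq 1} C_n$. Each point of $W$ other than
$s$ is interior to $W$, since it has a neighborhood meeting only
finitely many $C_n$. So $W$ satisfies (i) and (ii) at those points.
Also, $h$ vanishes at $s$, at each $s\cat i$, and on $[s\cat\xi]$
for $\xi \geq \omega$. Hence $s \in W$, and $W$ inherits (i) and (ii)
at $s$ from $V$. So $W$ is open and the test is passed at $s$.
Therefore $s \notin \val{\mbox{BD-}\N}$. As $s$ was arbitrary, this
truth value is empty.
\end{proof}

\subsection{A model for LPO and $\neg$BD}

Lubarsky \cite[Section 2.2]{Lu} refutes BD with an unbounded set
through which every sequence is bounded. As he notes, this is
incompatible with DC. If ``unbounded'' is relaxed to ``not
bounded,'' then DC can be kept, along with BD-$\N$. Let $T_3$ be
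$\omega_1^{<\omega}$ with the topology given by (ii) alone, and let
$S$ be the set of natural numbers with
$\val{n \in S}=\{t \mid |t| \geq n\}$.

\begin{theorem}\label{lpo}
$T_3$ forces DC and LPO, and that $S$ is an inhabited set which is
not bounded although every sequence through it is bounded. In
particular, $T_3$ forces BD-$\N$ and $\neg$BD.
\end{theorem}

\begin{proof}
Countable intersections of open sets are open. So Lemma \ref{dc}
applies, with $\F$ consisting of all open neighborhoods of $x$ within
$O$. For the same reason, any sequence of natural numbers agrees
near a given node $t$ with a ground model sequence. This yields LPO.
If the sequence is through $S$, its values near $t$ are at most
$|t|$. On the other hand, every non-empty open set has arbitrarily
long nodes, so none forces a bound for $S$.
\end{proof}

\subsection{The density topology}

Let $T_4$ be $\R$ with the density topology. Its open sets are the
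Lebesgue measurable sets having density 1 at each of their points.
We use the following standard facts \cite{Ox}. This topology refines
the usual one, and null sets are closed in it. The interior of a
measurable set $E$ consists of the points of $E$ at which $E$ has
density 1. By the Lebesgue Density Theorem, it differs from $E$ by a
null set.

Let ${\rm D}_2$ be the intermediate logic axiomatized by
$p \vee (p \rightarrow q \vee \neg q)$.

\begin{theorem}\label{density}
$T_4$ forces DC, every instance of ${\rm D}_2$, and $\neg$BD-$\N$.
It also forces that every pseudo-bounded set, countable or not, is
not not bounded.
\end{theorem}

This answers Lubarsky's question for both BD-$\N$ and BD.

\begin{proof}
Given $x \in O$, let $\F$ consist of the open $V$ with
$x \in V \subseteq O$ and $O \setminus V$ null. This family is closed
under countable intersections. Given a cover of $V \in \F$, take a
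maximal disjoint refinement with a member containing $x$, and let
$W$ be its union. Then $V \setminus W$ is measurable and has empty
interior, so it is null. Thus $W \in \F$, and DC holds.

For any $\psi$, the set $\val{\psi\vee\neg\psi}$ is conull. So for
any $\phi$, the set $\val{\phi} \setminus \val{\psi\vee\neg\psi}$ is
null, hence closed. Its complement is therefore
$\val{\phi\rightarrow\psi\vee\neg\psi}$, which together with
$\val{\phi}$ covers $\R$. This gives ${\rm D}_2$.

Suppose a non-empty open $V$ forces $S$ to be pseudo-bounded and not
bounded. Each set $V \cap \val{\exists m \in S\; m \geq n}$ is then
dense in $V$, hence conull in $V$. The intersection of these sets is
non-empty and open. By DC, it forces that some sequence through $S$
has $a_n \geq n$ for all $n$. This contradiction proves the last
assertion.

To refute BD-$\N$, define for $k,n \in \N$
\[ I_{k,n}=\{y \mid 2^{-k}(1+2^{-n-1})<|y|<2^{-k}(1+2^{-n})\},
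\qquad L_n=\bigcup_k I_{k,n}. \]
The $I_{k,n}$ are pairwise disjoint, and $L_n$ occupies the
proportion $2^{-n-1}$ of each interval $(-2^{1-k},2^{1-k})$.
Consequently, at 0,
\begin{equation}\label{dens}
\begin{array}{l}
L_n \mbox{ has positive upper density, and}\\[2pt]
\bigcup_{n \geq m} L_n \mbox{ has upper density at most } 2^{1-m}.
\end{array}
\end{equation}
The set $O=\{0\} \cup \bigcup_n L_n$ is $(-2,2)$ with countably many
points removed, so it is open. Each $I_{k,n}$ is relatively clopen
in $O$; give it weight $n$. Then $h(0)=0$ and $h=n$ on $L_n$. So $h$
is locally constant away from 0, and by (\ref{dens}) it is unbounded
on every neighborhood of 0.

Let $(C_n)$ be a test on $V \ni 0$. Each $C_n$ has density 0 at 0,
because $V \setminus C_n$ is an open set containing 0. For every
$m \geq 1$,
\[ \bigcup_{n \geq 1} C_n \;\subseteq\;
\bigcup_{1 \leq n<m} C_n \;\cup\; \bigcup_{n \geq m} L_n, \]
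so the left side has upper density at most $2^{1-m}$ at 0. Hence its
density there is 0, and the test is passed at 0. By Lemma \ref{test},
$0 \notin \val{\mbox{BD-}\N}$. Translating the construction shows
that this truth value is empty.
\end{proof}

\subsection{A model for four-valued logic and $\neg$BD-$\N$}

Let ${\rm Ch}_n$ be the logic of the linear Kripke frame with $n$
nodes, also known as $(n+1)$-valued G\"odel logic. To validate
${\rm Ch}_3$, we combine the density topology with ultrafilters.

By (\ref{dens}), for each $n$ there is an ultrafilter $\V_n$ in the
algebra of measurable subsets of $\R$ that contains $L_n$ and every
set of density 1 at 0. Membership in $\V_n$ is unaffected by changes
on null sets. Write $E-x$ for the translate
$\{y-x \mid y \in E\}$.

Let $\N^+=\N \cup \{\infty\}$ and $T_5=\R \times \N^+$. The letter
$n$ continues to range over $\N$. Call $Z \subseteq T_5$ {\bf tame},
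with {\bf trace} $E$, if $E \subseteq \R$ is measurable and the
symmetric difference of $Z$ and $E \times \N^+$ has null projection
to $\R$. The tame sets form a $\sigma$-algebra, and traces are unique
up to null sets. Declare $O$ open if it is tame, with trace $E$ say,
and
\begin{enumerate}
\item[(iii)] if $(x,n) \in O$, then $E-x \in \V_n$;
\item[(iv)] if $(x,\infty) \in O$, then $(x,n) \in O$ for most $n$.
\end{enumerate}

\begin{lemma}\label{interior}
This defines a topology. If $Z$ is tame with trace $E$, then its
interior $Z^\circ$ has trace $E$, and
\begin{align*}
(x,n) \in Z^\circ &\iff (x,n) \in Z \mbox{ and } E-x \in \V_n,\\
(x,\infty) \in Z^\circ &\iff (x,\infty) \in Z \mbox{ and }
(x,n) \in Z^\circ \mbox{ for most } n.
\end{align*}
\end{lemma}

\begin{proof}
Closure under finite intersections is clear. Let $O$ be the union of
a family of open sets. As Lebesgue measure is $\sigma$-finite, there
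is a countable subfamily whose traces have a union $E$ containing, up
to a null set, the trace of each member of the family. Then (iii) and
(iv) hold for $O$ and $E$. They imply that $O$ has no point over a
density point of $\R \setminus E$. So the projection of $O$ is
contained in $E$ up to a null set. Conversely, the countable
subfamily covers $\{x\} \times \N^+$ for almost every $x \in E$.
Hence $O$ is tame with trace $E$, and is open.

The displayed conditions define a subset of $Z$. It has trace $E$ by
the Density Theorem, and it satisfies (iii) and (iv). Any open subset
of $Z$ has trace contained in $E$ up to a null set, so by (iii) and
(iv) it lies within this subset.
\end{proof}

For measurable $E$, let $\widehat E$ consist of the $(x,n)$ with
$E-x \in \V_n$, and the $(x,\infty)$ with $E-x \in \V_n$ for most
$n$. The Density Theorem, applied to $E$ and its complement, shows
that $\widehat E$ has trace $E$, so it is open. The map
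$E \mapsto \widehat E$ preserves finite Boolean operations, and thus
$\widehat E$ is clopen.

\begin{theorem}\label{four}
$T_5$ forces DC, every instance of ${\rm Ch}_3$, and $\neg$BD-$\N$.
\end{theorem}

\begin{proof}
We begin with the logic. Fix $x$, and define three ultrafilters
$u_0,u_1,u_2$ in the algebra of tame sets. For $Z$ with trace $E$,
\begin{align*}
Z \in u_0 &\iff (x,\infty) \in Z,\\
Z \in u_1 &\iff (x,n) \in Z \mbox{ for most } n,\\
Z \in u_2 &\iff E-x \in \V_n \mbox{ for most } n.
\end{align*}
By Lemma \ref{interior}, $Z^\circ \in u_i$ iff $Z \in u_j$ for all
$j \geq i$. Given open values for the propositional variables, form
the Kripke model on $0<1<2$ in which a variable holds at $i$ when its
value is in $u_i$. By induction, any formula holds at $i$ iff its
value is in $u_i$; the property of interiors just noted handles
implication. Hence the value of each formula of ${\rm Ch}_3$ contains
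$(x,\infty)$. For the point $(x,n)$, argue in the same way with the
two ultrafilters given by $(x,n) \in Z$ and by $E-x \in \V_n$, and
use ${\rm Ch}_3 \subseteq {\rm Ch}_2$.

For DC, take a point of an open set $O$, with first coordinate $x$.
Let $K=O \cap (\{x\} \times \N^+)$, and let $\F$ consist of the open
$V$ with $K \subseteq V \subseteq O$ that have the same trace as $O$.
A countable intersection of such sets contains the open set
$O \setminus (Y \times \N^+)$, for some null $Y$ with $x \notin Y$.
This gives (b) of Lemma \ref{dc}.

For (a), consider a cover of $V \in \F$. If $(x,\infty) \in K$, let
$U$ be a member of the cover containing that point; otherwise let
$U=\emptyset$. Let $J=\{n \mid (x,n) \in K \setminus U\}$, and for
$n \in J$ choose a member $U_n$ containing $(x,n)$. Put $M_n=x+L_n$
and $M=\bigcup_{n \in J} M_n$. The $L_n$ are disjoint and
$L_n \in \V_n$, so $(x,n) \in \widehat M$ iff $n \in J$. If
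$(x,\infty) \in K$, then $J \notin \U$ by (iv), and so
$(x,\infty) \notin \widehat M$. Thus the sets
\[ U \setminus \widehat M, \qquad
U_n \cap \widehat{M_n} \quad (n \in J) \]
form a disjoint refinement covering $K$. Extend it to a maximal one,
with union $W$. Then $V \setminus W$ is tame with empty interior, so
its trace is null by Lemma \ref{interior}. Hence $W \in \F$, and DC
holds.

The projection $T_5 \to T_4$ is continuous. Pull back along it the
set $O$ and the weighted sets $I_{k,n}$ from the proof of Theorem
\ref{density}. Now $h$ is $n$ on $L_n \times \N^+$ and 0 on
$\{0\} \times \N^+$. It is locally constant off the latter set. It is
also bounded near $(0,n)$, since the neighborhood $\widehat{L_n}$ of
that point misses $L_m \times \N^+$ for $m \neq n$. An open
neighborhood of $(0,\infty)$ contains $(0,n)$ for most $n$, and for
each such $n$ its trace meets $L_n$ in positive measure. So $h$ is
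unbounded on it.

Let $(C_m)$ be a test on $V \ni (0,\infty)$. The set
$W=V \setminus \bigcup_{m \geq 1} C_m$ is tame and contains every
point of $V$ over 0. Each $(0,n) \in V$ is interior to $W$, because
$h$ is bounded near it. By (iv) and Lemma \ref{interior},
$(0,\infty)$ is interior to $W$ too. So all tests are passed, and
$(0,\infty) \notin \val{\mbox{BD-}\N}$. By translation, this truth
value contains no point $(x,\infty)$. Its trace is therefore null,
and by (iii) it is empty.
\end{proof}

\section{Application: Intermediate logics}

An {\bf intermediate logic} $L$ is a set of propositional formulas,
closed under substitution and modus ponens, lying between
intuitionistic and classical logic (inclusive). Adding $L$ to a set
theory means adding all its substitution instances, with parameters.
There are continuum many such logics, but three of the models above
account for all the independence from BD-$\N$ that occurs among them.

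We use the usual formulas bounding the depth of a frame and the
number of its maximal nodes:
\[ \delta_0=\bot, \qquad
\delta_{d+1}=p_{d+1} \vee (p_{d+1} \rightarrow \delta_d), \]
\[ w_k=\Big(\bigwedge_{i<j \leq k} \neg(p_i \wedge p_j)\Big)
\rightarrow \bigvee_{i \leq k} \neg p_i. \]
Thus $\delta_2$ axiomatizes ${\rm D}_2$. Two published results are
needed. First, ${\rm LC}=\bigcap_n {\rm Ch}_n$ \cite{Du}. Second, an
intermediate logic containing some $\delta_d$ is the logic of the
finite rooted Kripke frames that validate it (see \cite{CZ}). The
next lemma is also standard (see \cite{Ho,CZ}); we include its proof
for convenience.

\begin{lemma}\label{logics}
Let $L$ be an intermediate logic.
\begin{enumerate}
\item[(a)] If $\delta_d \notin L$, then
$L \subseteq {\rm Ch}_{d+1}$.
\item[(b)] If $L \supsetneq {\rm D}_2$, then $w_k \in L$ for some
$k \geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
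(a) Let $e_i$ be the class of $\delta_i$ in the Lindenbaum algebra
of $L$. Then $e_i \leq e_{i+1}$, and
\[ (e_{i+1} \rightarrow e_i)=(p_{i+1} \rightarrow e_i) \wedge
((p_{i+1} \rightarrow e_i) \rightarrow e_i)=e_i. \]
As $e_d \neq 1$, it follows that $e_0<\dots<e_d<1$, and that
$(e_j \rightarrow e_i)=e_i$ for $i<j \leq d$. So these $d+2$ elements
form a linear subalgebra. It validates $L$, and its logic is
${\rm Ch}_{d+1}$.

(b) The finite rooted frames for ${\rm D}_2$ are the forks $F_k$
($k \geq 0$), consisting of a root with $k$ incomparable nodes above
it. For $j \leq k$, $F_j$ is a p-morphic image of $F_k$. If
infinitely many forks validated $L$, then all would, giving
$L \subseteq {\rm D}_2$. So for some $k \geq 1$, every finite rooted
frame for $L$ has at most $k$ maximal nodes. Such frames validate
$w_k$, since among $k+1$ incompatible propositions one holds at no
maximal node. Hence $w_k \in L$.
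\end{proof}

Our first classification shows that the logic in Theorem
\ref{linear} cannot be improved.

\begin{theorem}\label{classone}
For an intermediate logic $L$, the theory IZF + DC + $L$ + $(*)$ is
consistent iff $L \subseteq {\rm LC}$.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{linear}. If
$L \not\subseteq {\rm LC}$, then $L$ contains some $\delta_d$ by
Lemma \ref{logics}(a). So it suffices to prove the following.

\begin{lemma}\label{depth}
For each $d \geq 1$, IZF with the scheme $\delta_d$ refutes $(*)$.
\end{lemma}

\begin{proof}
Suppose $\rng(G)$ is pseudo-bounded and not bounded. Let $P_n$ be
$\exists j\; G(j) \geq n$, so that $\neg\neg P_n$ for all $n$. Call a
statement $A$ of the form $\exists k\; \alpha(k)=1$ {\em dense} if
$\neg\neg A$. We may always assume that $\alpha$ takes the value 1 at
most once. For dense $A$, let $A'$ be
$\exists k\,(\alpha(k)=1 \wedge P_k)$. By pairing, $A'$ can be put
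in the same form, and it is dense. We claim that
\begin{equation}\label{peirce}
(A \rightarrow A') \rightarrow A.
\end{equation}
Assume $A \rightarrow A'$. Then $\alpha(k)=1$ implies $P_k$. So we
may let $a_k$ be the first value of $G$ that is at least $k$ when
$\alpha(k)=1$, and $G(0)$ when $\alpha(k)=0$. By pseudo-boundedness,
$\alpha(k)=0$ for all large $k$. Hence $A$ is decidable, and being
dense it is true. This proves (\ref{peirce}).

Given a dense $A$, put $A_d=A$ and $A_i=A_{i+1}'$ for
$1 \leq i<d$. Let $\theta_i$ be $\delta_i$ with each $p_j$ replaced
by $A_j$. We show $\theta_i \rightarrow A_i$ by induction on $i$. For
$i=1$ this is the density of $A_1$. If it holds for $i$, then
$\theta_{i+1}$ yields $A_{i+1} \vee (A_{i+1} \rightarrow A_i)$, and
so $A_{i+1}$ by (\ref{peirce}). Since $\theta_d$ is an axiom, $A$
holds.

In particular every $P_n$ holds. Taking $a_n$ to be the first value
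of $G$ that is at least $n$ contradicts pseudo-boundedness.
\end{proof}

With this lemma the theorem is established.
\end{proof}

For BD-$\N$ itself the dividing line lies elsewhere, and it is the
same as the one for BD.

\begin{theorem}\label{classtwo}
For an intermediate logic $L$, the following are equivalent.
\begin{enumerate}
\item[(1)] $L$ properly contains ${\rm D}_2$.
\item[(2)] IZF + DC + $L$ proves BD.
\item[(3)] IZF + DC + $L$ proves BD-$\N$.
\item[(4)] IZF + DC + $L$ + $\neg$BD-$\N$ is inconsistent.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (4). Suppose (1) fails.
Then either $L={\rm D}_2$, or $\delta_2 \notin L$, in which case
$L \subseteq {\rm Ch}_3$ by Lemma \ref{logics}(a). Theorem
\ref{density} refutes (4) in the first case, and Theorem \ref{four}
does so in the second. By Lemma \ref{logics}(b), the implication from
(1) to (2) reduces to the following.

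\begin{lemma}\label{forks}
For each $k \geq 1$, IZF with Countable Choice and the schemes
$\delta_2$ and $w_k$ proves BD.
\end{lemma}

\begin{proof}
Let $S$ be pseudo-bounded, and let $P_n$ be
$\exists m \in S\; m \geq n$. For any formula $R_n$,
\begin{center}
$(\dagger)$ \quad if $P_n \vee R_n$ for all large $n$, then $R_n$
for all large $n$.
\end{center}
Indeed, since $S$ is inhabited, Countable Choice gives a sequence
through $S$ with $a_n \geq n \vee R_n$ for all large $n$.
Pseudo-boundedness eventually excludes the first disjunct.

By $\delta_2$ and $(\dagger)$, there is an $N$ such that
\begin{equation}\label{step}
P_n \rightarrow P_{n+1} \vee \neg P_{n+1} \qquad (n \geq N).
\end{equation}
Let $\Delta$ be $P_N \vee \neg P_N$. Since $\neg P_n$ implies
$\neg P_{n+1}$, induction using (\ref{step}) shows that $\Delta$
implies $P_n \vee \neg P_n$ for all $n \geq N$. Also, $\delta_2$
gives
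\begin{equation}\label{relative}
\phi \vee (\phi \rightarrow \Delta) \qquad \mbox{for every } \phi.
\end{equation}
Let $Q_n$ be $P_n \wedge \neg P_{n+1}$. These statements are pairwise
incompatible. We claim that there is a $B \geq N$ with
\begin{equation}\label{tail}
\neg Q_n \vee \Delta \qquad (n \geq B).
\end{equation}

Given a candidate $B$, apply (\ref{relative}) to the statement
$\phi_B$ that $\exists n \geq B\,(\neg Q_n \rightarrow \Delta)$. If
$\phi_B \rightarrow \Delta$, then $B$ works. For if $n \geq B$, then
by (\ref{relative}) either $\neg Q_n$ or
$\neg Q_n \rightarrow \Delta$, and the latter gives $\phi_B$ and
hence $\Delta$. If instead $\phi_B$ holds, take a witness $n$ and use
$n+1$ as the next candidate.

Starting from $N$, after at most $k+1$ rounds we have either a $B$
that works, or $n_0<\dots<n_k$ with
$\neg Q_{n_i} \rightarrow \Delta$ for each $i$. In the second case
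$w_k$ yields some $\neg Q_{n_i}$. Then $\Delta$ holds and $B=N$
works. This proves (\ref{tail}).

For $n \geq B$, either disjunct of (\ref{tail}) gives
$P_n \vee \neg Q_n$. By $(\dagger)$ there is an $M \geq B$ with
$\neg Q_n$ for all $n \geq M$. Combined with (\ref{step}), this gives
$P_n \rightarrow P_{n+1}$ for $n \geq M$. So $P_M$ would imply $P_n$
for all $n \geq M$, contradicting $(\dagger)$ with $R_n=\bot$. Hence
$\neg P_M$, and every member of $S$ is less than $M$.
\end{proof}

Since DC implies Countable Choice, the theorem follows.
\end{proof}

The logic ${\rm Ch}_2$ contains $\delta_2$ and $w_1$, while $w_1$
fails on the fork $F_2$. So ${\rm Ch}_2$ properly contains
${\rm D}_2$ and proves BD. Together with Theorem \ref{four}, this is
the contrast between three and four truth values mentioned in the
introduction.

\section{Questions}

Theorem \ref{classone} remains true without DC, since Lemma
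\ref{depth} uses no choice. Lemma \ref{forks} does use Countable
Choice. Which intermediate logics prove BD-$\N$ over IZF alone, and
are they the same as those that prove BD?

Adding MP changes the classification, because WLEM then yields LPO.
Which intermediate logics prove BD-$\N$ over IZF + DC + MP? In
particular, does $w_2$?

The Riemann Permutation Theorem, the Cauchyness of partially Cauchy
sequences, and the closure of anti-Specker spaces under products are
all unprovable in IZF and strictly weaker than BD-$\N$ \cite{LD,Lu}.
Which intermediate logics prove each of them? Different answers
would separate these principles from one another.

\begin{thebibliography}{99}
\bibitem{BBLM} Guram Bezhanishvili, Nick Bezhanishvili, Joel
Lucero-Bryan, and Jan van Mill, ``S4.3 and hereditarily extremally
disconnected spaces,'' {\bf Georgian Mathematical Journal}, v. 22
(2015)
\bibitem{BISV} Douglas Bridges, Hajime Ishihara, Peter Schuster, and
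Luminita Vita, ``Strong continuity implies uniform sequential
continuity,'' {\bf Archive for Mathematical Logic}, v. 44 (2005),
p. 887--895
\bibitem{CZ} Alexander Chagrov and Michael Zakharyaschev, {\bf Modal
Logic}, Oxford University Press, 1997
\bibitem{D} Hannes Diener, {\bf Constructive Reverse Mathematics},
Habilitationsschrift, University of Siegen, 2018, arXiv:1804.05495
\bibitem{DGS} Alan Dow, A. V. Gubbi, and Andrzej Szyma\'nski, ``Rigid
Stone spaces within ZFC,'' {\bf Proceedings of the American
Mathematical Society}, v. 102 (1988), p. 745--748
\bibitem{Du} Michael Dummett, ``A propositional calculus with
denumerable matrix,'' {\bf Journal of Symbolic Logic}, v. 24 (1959),
p. 97--106
\bibitem{FH} Michael Fourman and Martin Hyland, ``Sheaf models for
analysis,'' in {\bf Applications of Sheaves}, Lecture Notes in
Mathematics, vol. 753, Springer, 1979, p. 280--301
\bibitem{G} Robin J. Grayson, ``Heyting-valued models for
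intuitionistic set theory,'' in {\bf Applications of Sheaves},
Lecture Notes in Mathematics, vol. 753, Springer, 1979, p. 402--414
\bibitem{HL} Matt Hendtlass and Robert Lubarsky, ``Separating
fragments of WLEM, LPO, and MP,'' {\bf Journal of Symbolic Logic},
v. 81 (2016), p. 1315--1343
\bibitem{Ho} Tsutomu Hosoi, ``On intermediate logics I,'' {\bf Journal
of the Faculty of Science, University of Tokyo, Section I}, v. 14
(1967), p. 293--312
\bibitem{I} Hajime Ishihara, ``Continuity properties in constructive
mathematics,'' {\bf Journal of Symbolic Logic}, v. 57 (1992),
p. 557--565
\bibitem{IY} Hajime Ishihara and Satoru Yoshida, ``A constructive look
at the completeness of ${\mathcal D}(\R)$,'' {\bf Journal of Symbolic
Logic}, v. 67 (2002), p. 1511--1519
\bibitem{KKKN} Akihito Kajikawa, Masamori Kaku, Takayuki Kihara, and
Satoshi Nakata, ``Modified realizability subtoposes and total
Weihrauch reducibility,'' 2026, arXiv:2608.02133
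\bibitem{LS} Peter Lietz and Thomas Streicher, ``Realizability models
refuting Ishihara's boundedness principle,'' {\bf Annals of Pure and
Applied Logic}, v. 163 (2012), p. 1803--1807
\bibitem{Lu} Robert Lubarsky, ``On the failure of BD-$\N$ and BD, and
an application to the anti-Specker property,'' {\bf Journal of
Symbolic Logic}, v. 78 (2013), p. 39--56, arXiv:1510.00990
\bibitem{LD} Robert Lubarsky and Hannes Diener, ``Principles weaker
than BD-N,'' {\bf Journal of Symbolic Logic}, v. 78 (2013),
arXiv:1510.02139
\bibitem{No} Dag Normann, ``The extensional realizability model of
continuous functionals and three weakly non-constructive classical
theorems,'' {\bf Logical Methods in Computer Science}, v. 11 (1:8)
(2015), arXiv:1502.02388
\bibitem{Ox} John C. Oxtoby, {\bf Measure and Category}, 2nd ed.,
Springer, 1980
\end{thebibliography}
\end{document}
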